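# A short proof of Haydys's compactness and Fredholm theorems for perturbed pseudoholomorphic planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haydys's construction of the Fukaya–Seidel category rests on compactness and the Fredholm property for a Floer equation on the plane. We give short, self-contained proofs of both. Compactness comes from integrating a first-order identity for the scalar function $f\circ u$. Exponential decay and the Fredholm property in every $W^{k,p}$ come from one weighted $L^2$ inequality. We make the smallness of Haydys's smoothing parameter explicit, and show by an example that compactness of the solution space can fail without it.

## 1. The theorem

Let $(M,\omega=d\lambda)$ be an exact symplectic manifold with boundary and $J$ a compatible almost complex structure. Let $f:M\to\mathbb C$ be proper and $J$-holomorphic, with finitely many critical points, all nondegenerate and with distinct values. Put $\rho=|\nabla\operatorname{Re}f|^2$. We impose the rest of Haydys's conditions (P1)–(P3) in the form in which he uses them [H, §2.3]:

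- For some large $R$, the function $\rho$ equals a constant $\rho_\infty>0$ on $\{|f|\ge R\}$.
- Near $\partial M$, the data $(M,\omega,J)$ are the product of $\mathbb C$ with a boundary collar of a fibre, and $f$ is the projection. The collar carries a plurisubharmonic function $h\le0$ vanishing exactly on the boundary.

Fix distinct critical points $m_\pm$. After rotating and translating $f$, the values $z_\pm=f(m_\pm)$ are real and Haydys's base point $z_0$ lies below the real axis. Put $\theta_\pm=\arg(z_\pm-z_0)\in(0,\pi)$.

For $\nu\in(0,1)$ let $T=1/\nu+1$, and let $\theta$ be a smooth function with
$$\theta=\theta_+\text{ on }[-1/\nu,-\nu],\qquad \theta=\theta_--\pi\text{ on }[\nu,1/\nu],\qquad \theta=0\text{ for }|t|\ge T.$$
Its values lie in $[0,\theta_+]$ for $t\le0$ and in $[\theta_--\pi,0]$ for $t\ge0$. Put $v^t=\nabla\operatorname{Re}(e^{-i\theta(t)}f)$. This vector field is Hamiltonian, since $Jv^t=\nabla\operatorname{Im}(e^{-i\theta(t)}f)$.

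A *soliton* (a "broken flow line" in [H]) is a solution of $\dot\gamma+v^t(\gamma)=0$ with $\gamma(\pm\infty)=m_\mp$. Let $\Gamma$ be the set of solitons. Each converges exponentially at both ends, so it has an action
$$\mathcal A(\gamma)=-\int\gamma^*\lambda+\int\operatorname{Im}\big(e^{-i\theta}f(\gamma)\big)\,dt.$$
We assume Haydys's nondegeneracy hypothesis (H2):

**(N)** For each $\gamma\in\Gamma$, the operator $\xi\mapsto\nabla_t\xi+\nabla_\xi v^t$ is an isomorphism $W^{1,2}(\gamma^*TM)\to L^2(\gamma^*TM)$.

Let $\mathcal M(\gamma_-;\gamma_+)$ be the set of smooth maps $u:\mathbb R^2\to M$ with
$$\partial_su+J(\partial_tu+v^t(u))=0,\tag{1}$$
$$\lim_{t\to\pm\infty}u(s,t)=m_\mp,\qquad \lim_{s\to\pm\infty}u(s,t)=\gamma_\mp(t),\tag{2}$$
each limit being uniform in the other variable. Let $\mathcal M$ be the union of these sets. Its $s$-independent elements are the solitons. Write $E(u)=\int|\partial_su|^2$, and $D_u$ for the linearisation of (1).

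Let $\mu$ be the least absolute value of an eigenvalue of $\operatorname{Hess}\operatorname{Re}f$ at $m_\pm$. If $z_-<z_+$, equivalently $\theta_->\theta_+$, put
$$c=\min\Big\{\sin\theta_+,\ \sin\theta_-,\ \sin\tfrac{\theta_--\theta_+}{2}\Big\},\qquad \nu_0=\min\{\tfrac12,\ \tfrac13c\mu\}.$$
If $z_+<z_-$, put $\nu_0=1$.

**Theorem 1.**

**(a)** All $u\in\mathcal M$ take values in one compact set $K\subset M\setminus\partial M$. Their derivatives of each order are uniformly bounded.

**(b)** For $u\in\mathcal M(\gamma_-;\gamma_+)$, the field $\partial_su$ and all its derivatives decay exponentially as $|s|+|t|\to\infty$. Moreover $E(u)=\mathcal A(\gamma_+)-\mathcal A(\gamma_-)$.

**(c) (Fredholm property.)** For all $k\in\mathbb R$ and $1<p<\infty$, the operator $D_u:W^{k+1,p}\to W^{k,p}$ is Fredholm. Its index is independent of $k$ and $p$.

**(d) (Compactness.)** Suppose that $\nu\le\nu_0$ and that $z_\pm$ are the only real critical values. Then $\Gamma$ is finite and $\mathcal M$ is compact in $C^\infty_{\rm loc}$. For any sequence $u_j\in\mathcal M(\gamma_-;\gamma_+)$ there are a subsequence, solitons $\gamma^0=\gamma_-,\dots,\gamma^r=\gamma_+$, and shifts $s_j^l$ such that
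$$u_j(\cdot+s_j^l,\cdot)\longrightarrow u^l\in\mathcal M(\gamma^{l-1};\gamma^l)\quad\text{in }C^\infty_{\rm loc},\qquad l=1,\dots,r.$$

## 2. Earlier proofs and what is new

Numbering and comments on [H] refer to the arXiv version dated 21 September 2012.

**Haydys's proof.** Parts (c) and (d) are the two results announced in [H, §2.2]: Theorem 2.28, and Theorem 2.24 with Corollary 2.25. Parts (a) and (b) correspond to Theorems 2.5, 2.7, 2.12 and 2.19. We do not revisit the separate identification of the index with a Maslov index.

Haydys obtains decay from mean value inequalities and a second-order differential inequality. His linear theory uses Shubin's elliptic theory on noncompact manifolds, the limit operator theorem of Rabinovich and Roch, and Beals's characterisation of pseudodifferential operators. Two steps invoke inclusions that fail on $\mathbb R^2$. Lemma 2.26 uses $W^{k,p}\subset W^{k',2}$ for $p>2$. Corollary 2.21 uses $W^{k,2}\subset L^1$ to obtain the uniform $L^1$ bound on which his compactness argument rests.

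**Later work.** Wang [W2, §3] proves an analogous compactness theorem for tame Kähler Landau–Ginzburg models. He follows the scheme of [W1]: finite-energy solutions on the plane are trivial, and a Bochner formula gives uniform exponential decay in our $t$-direction. His critical values have distinct imaginary parts. In Haydys's setting $z_\pm$ lie on one horizontal line, so one must also exclude a gradient line from $m_+$ to $m_-$ sliding off to $t=\pm\infty$. Fan, Jiang and Yang [FJY] treat the related problem on discs with Lagrangian boundary conditions.

**What is new.** Since $df(v^t)=e^{i\theta}\rho$, equation (1) gives, for $w=f\circ u$,
$$\partial_tw-i\,\partial_sw=-e^{i\theta(t)}\rho(u).\tag{$\star$}$$
Integrating $(\star)$ against a piecewise linear weight prevents the sliding (Lemma 4). Integrating it over a half-strip makes the limits at $t=\pm\infty$ uniform over $\mathcal M$ (Lemma 6). We need no Bochner formula, uniform exponential estimate or uniform $L^1$ bound on $\partial_su$. Parts (b) and (c) both follow from the single inequality (4).

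The argument also gives slightly more than [H]:

- Convex position of the critical values is weakened to the hypothesis in (d).
- $J$ need not be integrable near the critical points.
- The decay holds in both variables, so the integral conditions that Haydys adds to (2) are automatic.

**The parameter $\nu$.** Haydys introduces $\theta$ as an approximation to a step function for small $\nu$. His compactness theorem does not repeat the smallness. Its proof needs the solitons to be uniformly separated, and he proves finiteness of $\Gamma$ only for small $\nu$ [H, Appendix B]. Section 6 shows that without smallness both this separation and his Corollary 2.25 can fail. We make no claim about sequences with fixed ends when $\nu>\nu_0$. Parts (a)–(c) hold for every $\nu$.

**Credits.** The identity $(\star)$ and the auxiliary functions in Section 3 come from Haydys's $C^0$ estimate. Integrating such an identity is Witten's vanishing argument; see [FJR]. Conjugating by exponential weights goes back to Combes and Thomas [CT]. The final breaking argument is Floer's, as presented in [S].

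**Textbook facts used.** Besides the Sobolev, Rellich and stable manifold theorems, we use the following.

- Interior elliptic estimates. For (1), a compact range and a gradient bound give interior bounds on all derivatives, uniformly for $C^\infty$-bounded inhomogeneous terms [MS, Appendix B].
- The map $1-\Delta:W^{k+2,p}(\mathbb R^2)\to W^{k,p}(\mathbb R^2)$ is an isomorphism. Functions in $C_b^\infty$, meaning bounded with all derivatives, act boundedly on each $W^{k,p}$ [T].
- An estimate $\|\xi\|\le C(\|L\xi\|+\|Q\xi\|)$ with $Q$ compact implies that $L$ has finite-dimensional kernel and closed range [MS, Appendix A].

## 3. A priori bounds

*Proof of (a).* The function $\Theta(t)=\rho_\infty\int_0^t(e^{i\theta}-1)$ is bounded, say $|\Theta|\le R'$. Where $|w|>R$, identity $(\star)$ reads $(\partial_t-i\partial_s)(w+\Theta)=-\rho_\infty$, so $w+\Theta$ is harmonic there. Near $\partial M$, the fibre component of $u$ is holomorphic. Hence, for a small fixed $\varepsilon>0$, the functions
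$$\max\{|w+\Theta|-R-R',\,0\}\qquad\text{and}\qquad\max\{h(u)+\varepsilon,\,0\}$$
are subharmonic on $\mathbb R^2$, the second being extended by zero.

By (2) they are bounded and vanish for large $|t|$. A bounded subharmonic function on the plane is constant, so both vanish identically. Thus we may take $K=\{|f|\le R+2R'\}\setminus\{h>-\varepsilon\}$.

If the gradients were not uniformly bounded, the usual rescaling would produce a nonconstant $J$-holomorphic map $\phi:\mathbb C\to K$. Put $A(r)=\int_{|z|<r}\phi^*\omega$. By Stokes and Cauchy–Schwarz,
$$A(r)^2=\Big(\int_{|z|=r}\phi^*\lambda\Big)^2\le CrA'(r).$$
So $(-1/A)'\ge1/(Cr)$ for large $r$, which is impossible because $-1/A<0$. Elliptic estimates now bound all higher derivatives. ∎

## 4. Decay and the Fredholm property

Write $x=(s,t)$. Matrices act real-linearly on $\mathbb C^n$.

**Proposition 2.** Let $L=\partial_s+i\partial_t+S$ with $S\in C_b^\infty$. Suppose that $S$ converges uniformly to constant matrices as $t\to\pm\infty$, and uniformly to symmetric matrices $S_\pm(t)$ as $s\to\mp\infty$. Suppose also that $i\partial_t+S_\pm:W^{1,2}(\mathbb R)\to L^2(\mathbb R)$ are invertible.

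Let $N(L)$ be the space of bounded solutions of $L\xi=0$. Its elements decay exponentially with all derivatives. For all $k\in\mathbb R$ and $1<p<\infty$, the operator $L:W^{k+1,p}\to W^{k,p}$ is Fredholm of index $\dim N(L)-\dim N(L^*)$.

*Proof.* After the reflection $s\mapsto-s$, the formal adjoint $L^*$ satisfies the same hypotheses. So each step applies to it too.

*Step 1: the inequality.* Put $\tilde S=\kappa(s)S_++(1-\kappa(s))S_-$, where $\kappa$ is a cutoff equal to $1$ for $s\le-1$ and to $0$ for $s\ge1$. For $\xi\in C_c^\infty$, integration by parts gives
$$\|\partial_s\xi\|_2^2+\|(i\partial_t+\tilde S)\xi\|_2^2=\|(\partial_s+i\partial_t+\tilde S)\xi\|_2^2+\langle\xi,(\partial_s\tilde S)\xi\rangle .$$
We have $S_+-S_-\to0$ as $|t|\to\infty$. Hence $S-\tilde S$ and $\partial_s\tilde S$ tend to zero as $|x|\to\infty$, and so does $\tilde S-S_\pm$ on the half-plane $\mp s\ge0$.

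Using the invertibility of $i\partial_t+S_\pm$ on each vertical line, we get
$$\|\xi\|_{W^{1,2}}^2\le C\|L\xi\|_2^2+\int\varepsilon(x)|\xi|^2,$$
where $\varepsilon$ is bounded and tends to zero at infinity. So for a large disc $B$,
$$\|\xi\|_{W^{1,2}}\le C\big(\|L\xi\|_2+\|1_B\xi\|_2\big).\tag{3}$$
By density this holds on $W^{1,2}$.

Let $\phi>0$ be Lipschitz with $|\nabla\phi|\le\delta\phi$. Then $|L(\phi\xi)-\phi L\xi|\le\delta\phi|\xi|$. For a small fixed $\delta$, we can apply (3) to $\phi\xi$ and absorb this error. Thus, for smooth $\xi$ with $\phi\xi\in W^{1,2}$,
$$\|\phi\xi\|_{W^{1,2}}\le C\|\phi\,\eta\|_2,\qquad \eta:=|L\xi|+1_B|\xi|,\tag{4}$$
with $C$ independent of $\phi$.

*Step 2: decay.* An element $\xi\in N(L)$ has bounded derivatives by elliptic estimates. Take $\phi=\exp(\delta\min\{|x|,\,2j-|x|\})$ in (4) and let $j\to\infty$. This gives $e^{\delta|x|}\xi\in L^2$. Elliptic estimates on unit discs then give pointwise exponential decay of all derivatives.

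*Step 3: independence of $k$.* Let $D\xi=\partial_s\xi+i\partial_t\xi+\bar\xi$. Then $D^*D=DD^*=1-\Delta$, so $D:W^{k+1,p}\to W^{k,p}$ is always an isomorphism.

Let $k\le k'\le k+1$. Since $L-D$ has order zero, $L$ and $D$ induce the same map
$$W^{k+1,p}/W^{k'+1,p}\longrightarrow W^{k,p}/W^{k',p},$$
and this map is bijective. By the snake lemma, the kernel and algebraic cokernel of $L$ are independent of $k$. Hence so is the Fredholm property. The kernel lies in $W^{2,p}\subset L^\infty$, so by Step 2 it equals $N(L)$ for all $k$ and $p$.

*Step 4: all $p$.* Let $p\ge2$ and $\xi\in C_c^\infty$. For $a\in\mathbb R^2$ put $\phi_a(x)=e^{-\delta|x-a|}$. The embedding $W^{1,2}\subset L^p$, inequality (4) and Hölder's inequality give
$$\|\phi_a\xi\|_p\le C\|\phi_a\eta\|_2\le C'\|\phi_a^{1/2}\eta\|_p .$$
Raise this to the power $p$ and integrate over $a$. The result is $\|\xi\|_p\le C\|\eta\|_p$. Hence
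$$\|\xi\|_{W^{1,p}}\le C\|D\xi\|_p\le C'\big(\|L\xi\|_p+\|1_B\xi\|_p\big).$$
By Rellich's theorem, $L:W^{1,p}\to L^p$ has finite-dimensional kernel and closed range. The annihilator of the range is the kernel of $L^*$ in $L^{p'}$. By Step 3 this is $N(L^*)$, which is finite-dimensional by the same estimate for $L^*$.

For $p<2$, the operator $L:L^p\to W^{-1,p}$ is the Banach adjoint of the Fredholm operator $L^*:W^{1,p'}\to L^{p'}$. So it is Fredholm of the stated index. Step 3 now gives all $k$. ∎

*Proof of (b) and (c).* By (2), $u$ extends continuously to the square $[-\infty,\infty]^2$ and is constant on each horizontal side. Choose a smooth $u_0$, uniformly close to $u$, which equals $m_\mp$ for large $\pm t$ and satisfies $\partial_su_0=0$ for large $|s|$. The square with each horizontal side collapsed is a disc, so $u_0^*TM$ has a unitary frame with the same constancy properties. Carry this frame to $u^*TM$ along short geodesics, using a Hermitian connection.

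In this frame $D_u=\partial_s+i\partial_t+S$. Here $S$ is a smooth function of $(x,u,du)$ whose explicit dependence on $x$ has those constancy properties. By (a), $S\in C_b^\infty$ and the limits (2) hold in $C^1$. So $S$ has the limits required in Proposition 2, and $i\partial_t+S_\pm$ represents $J(\nabla_t+\nabla v^t)$ along $\gamma_\pm$. This operator is invertible by (N). It is symmetric because the linearised flow of $v^t$ preserves $\omega$. This proves (c).

By translation invariance, $\partial_su$ is a bounded solution of $D_u\xi=0$, so it decays exponentially. Finally, (1) gives
$$|\partial_su|^2=\omega(\partial_su,\partial_tu+v^t)=\partial_s\big(\lambda(\partial_tu)-\operatorname{Im}(e^{-i\theta}w)\big)-\partial_t\big(\lambda(\partial_su)\big).$$
Integrating over $\mathbb R\times[-\tau,\tau]$ and letting $\tau\to\infty$ gives the energy identity. ∎

## 5. Compactness

Assume the hypotheses of (d). Constants in this section are independent of $u$. We use two elementary observations.

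First, $\rho\circ u$ is uniformly Lipschitz by (a). So if its integral over a unit segment or unit disc is small, $u$ is close to a critical point there. On a connected set of such points, $u$ is close to a single critical point.

Second, there is $\varepsilon_0>0$ such that, on $K$,
$$|f-z_\pm|\le\varepsilon_0\quad\Longrightarrow\quad|f-z_\pm|\le\rho/\mu.\tag{5}$$
Indeed, let $H$ be the Hessian of $\operatorname{Re}f$ at $m_\pm$, so that $JH$ is that of $\operatorname{Im}f$. In normal coordinates $X$,
$$|f-z_\pm|\le\tfrac12|HX||X|+O(|X|^3),\qquad \rho=|HX|^2+O(|X|^3).$$
This proves (5) near $m_\pm$. Near the rest of the fibre, $\rho$ is bounded below, and it suffices to shrink $\varepsilon_0$.

### 5.1. The position of a slice

A *slice* is a path $q=u(s,\cdot)$ with $u\in\mathcal M$. Its *defect* is $\mathcal E(q)=\int|\dot q+v^t(q)|^2dt$. Thus $E(u)=\int\mathcal E(u(s,\cdot))\,ds$.

Let $\beta$ be the midpoint of $[\theta_--\pi,\theta_+]$. Define a continuous weight $\chi:\mathbb R\to\mathbb C$ by
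$$\chi=-i\ \text{ for }t\le-1/\nu,\qquad\chi=e^{-i\beta}\ \text{ for }|t|\le\nu,\qquad\chi=i\ \text{ for }t\ge1/\nu,$$
with linear interpolation in between. If $z_-<z_+$, the definitions of $\theta$, $c$ and $\nu_0$ give
$$\cos(\theta-\beta)\ge c,\qquad\operatorname{Re}(\chi e^{i\theta})\ge c\,1_{[-1/\nu,\,1/\nu]},\qquad|\chi'|\le\frac{2\nu}{1-\nu^2}\le\frac89c\mu.\tag{6}$$

Let $z(t)=z_+$ for $t<0$ and $z(t)=z_-$ for $t\ge0$. Define
$$Y(q)=\int\operatorname{Im}\Big(\chi(t)\big(f(q(t))-z(t)\big)\Big)\,dt.$$
The integral converges by (b). Its integrand is $\operatorname{Re}f(q)-z_-$ for $t\ge T$ and $z_+-\operatorname{Re}f(q)$ for $t\le-T$. So, when $z_-<z_+$, $Y$ measures how far from $t=0$ the slice passes from $m_+$ to $m_-$.

**Lemma 3.** Let $q_j$ be slices with $\mathcal E(q_j)\to0$. Along a subsequence, one of the following holds.

1. $q_j\to\gamma\in\Gamma$ uniformly, and $f(q_j)-f(\gamma)\to0$ in $L^1$.
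2. $z_-<z_+$, the $q_j$ converge locally uniformly to one of the constants $m_\pm$, and $Y(q_j)\to+\infty$.

*Proof.* Write $f(q_j)=a_j+ib_j$, $\rho_j=\rho(q_j)$ and $\mathcal E_j=\mathcal E(q_j)$. For $|t|\ge T$,
$$|\dot a_j+i\dot b_j+\rho_j|=|df(\dot q_j+v^t)|\le\sqrt{\rho_j}\,|\dot q_j+v^t|.$$
So on any interval $(t_1,t_2)$ outside $(-T,T)$, finite or not,
$$\int_{t_1}^{t_2}\rho_j\le2\big(a_j(t_1)-a_j(t_2)\big)+\mathcal E_j,\qquad|b_j(t_2)-b_j(t_1)|^2\le\mathcal E_j\int_{t_1}^{t_2}\rho_j.\tag{7}$$
Hence $\int_{\mathbb R}\rho_j$ is bounded and, uniformly in $t$,
$$b_j\to0\ \ (|t|\ge T),\qquad a_j\le z_++o(1)\ \ (t\le-T),\qquad a_j\ge z_--o(1)\ \ (t\ge T).\tag{8}$$

By (a), a subsequence converges locally to a solution $\gamma$ of $\dot\gamma+v^t(\gamma)=0$ with $\int\rho(\gamma)<\infty$. So $\gamma(\pm\infty)$ exist and are critical points. By (8) their values are real, so each is $m_+$ or $m_-$. Also $f(\gamma(-\infty))\le z_+$ and $f(\gamma(+\infty))\ge z_-$.

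If $z_+<z_-$, this forces $\gamma\in\Gamma$. If $z_-<z_+$, then (6) gives $\cos\beta>0$ and
$$\frac{d}{dt}\operatorname{Re}\big(e^{-i\beta}f(\gamma)\big)\le-c\,\rho(\gamma).\tag{9}$$
So either $\gamma\in\Gamma$ or $\gamma$ is constant.

Suppose $\gamma\in\Gamma$. By (7),
$$\limsup_j\int_\tau^\infty\rho_j\le2\big(\operatorname{Re}f(\gamma(\tau))-z_-\big),$$
which tends to $0$ as $\tau\to\infty$. So for large $\tau$, and then large $j$, the path $q_j$ stays close to $m_-$ on $[\tau,\infty)$. By (5), $\int_\tau^\infty|f(q_j)-z_-|$ is then small too. The same holds at $-\infty$, which gives alternative 1.

Suppose $\gamma$ is constant. Wherever the integrand of $Y(q_j)$ is negative on $|t|\ge T$, (8) shows that $f(q_j)-z=o(1)$. So by (5) the integrand is at least $-\rho_j/\mu$ on both tails for large $j$. On one tail it converges pointwise to $z_+-z_->0$. Fatou's lemma gives $Y(q_j)\to+\infty$. ∎

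### 5.2. Slices cannot slide to infinity

Call a slice $q$ *quiet* if, for one choice of $\zeta\in\{z_+,z_-\}$, we have $|f(q)-\zeta|\le\varepsilon_0$ on all of $[-1/\nu,1/\nu]$. In alternative 2, the slices are eventually quiet.

**Lemma 4.** Let $z_-<z_+$, $u\in\mathcal M$ and $y(s)=Y(u(s,\cdot))$. Then $y'\le C$ everywhere. At a quiet slice,
$$y'(s)\le-\frac c9\int_{-1/\nu}^{1/\nu}\rho(u(s,t))\,dt.$$

*Proof.* By (b) we may differentiate under the integral. By $(\star)$ and integration by parts, for either $\zeta\in\{z_+,z_-\}$,
$$y'(s)=\int\operatorname{Im}(\chi\,\partial_sw)\,dt=\int\Big(\operatorname{Re}\big(\chi'\,(w-\zeta)\big)-\operatorname{Re}(\chi e^{i\theta})\,\rho(u)\Big)\,dt.$$
The boundary terms vanish because, at $t=\pm\infty$, $\chi$ is imaginary and $w-\zeta$ is real. By (6),
$$y'(s)\le c\int_{-1/\nu}^{1/\nu}\Big(\frac89\mu|w-\zeta|-\rho(u)\Big)\,dt.$$
The first claim follows from (a) and the second from (5). ∎

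**Lemma 5.** The set $\Gamma$ is finite, $E$ is bounded on $\mathcal M$ by some $E_0$, and alternative 2 of Lemma 3 never occurs.

*Proof.* Along a soliton $y'=0$ and $\rho>0$. So if $z_-<z_+$, no soliton is quiet, by Lemma 4. In either case, Lemma 3 therefore shows that $\Gamma$ is compact in the uniform metric.

It is also discrete. Fix $\gamma\in\Gamma$ and a large $\tau$, and carry the local unstable manifold of $m_+$ by the flow from time $-\tau$ to time $\tau$. Solitons uniformly near $\gamma$ give intersection points of this manifold with the local stable manifold of $m_-$. A common nonzero tangent vector at $\gamma(\tau)$ would give an exponentially decaying solution of the linearised equation, contrary to (N). So this intersection point is isolated. Hence $\Gamma$ is finite, and (b) bounds $E$.

Now let $z_-<z_+$. There are $\varepsilon>0$ and $Y_0>\max_\Gamma Y$ such that every slice with $\mathcal E\le\varepsilon$ and $Y\ge Y_0$ is quiet. Otherwise there would be non-quiet slices with $\mathcal E\to0$ and $Y\to\infty$, contradicting both alternatives of Lemma 3.

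For $u\in\mathcal M$, the set of $s$ with $\mathcal E(u(s,\cdot))>\varepsilon$ has measure at most $E_0/\varepsilon$. Outside this set, $y'\le0$ whenever $y\ge Y_0$. By (b), $y(-\infty)=Y(\gamma_+)<Y_0$. Therefore
$$y\le Y_0+CE_0/\varepsilon.$$
So $Y$ is bounded above on all slices, which excludes alternative 2. ∎

### 5.3. The ends are uniform

**Lemma 6.** As $t\to\pm\infty$, $u(s,t)\to m_\mp$ uniformly in $s$ and in $u\in\mathcal M$.

*Proof.* We treat $t\to+\infty$; the other end is the same. Write $w=a+ib$. For $t\ge T$, the real part of $(\star)$ is
$$\rho(u)=-\partial_ta-\partial_sb.\tag{10}$$

Fix $\eta\in(0,1)$. By Lemmas 3 and 5 there is $\varepsilon>0$ such that each slice $q$ with $\mathcal E(q)\le\varepsilon$ satisfies $\|f(q)-f(\gamma)\|_{L^1}\le\eta$ for some $\gamma\in\Gamma$. Since $f(\gamma)$ is real for $t\ge T$, on such a slice
$$\int_T^\infty|b|\,dt\le\eta,\qquad\int_T^\infty|a-z_-|\,dt\le C.$$

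Put $\ell=E_0/\varepsilon+2$. Given $u$ and $s_0$, there are such slices at some $s_1\in[s_0-\ell,s_0-1]$ and $s_2\in[s_0+1,s_0+\ell]$. The energy bound gives
$$\int_T^\infty\Big(|a(s_1,t)-z_-|+\int_{\mathbb R}|\partial_sw|^2ds\Big)dt\le C.$$
So for any $N$, the integrand is at most $C/N$ at some $\tau\in[T,T+N]$. By Cauchy–Schwarz,
$$|a(s,\tau)-z_-|\le C/N+\sqrt{2\ell C/N}\qquad(s_1\le s\le s_2).$$
Choose $N=N(\eta)$ so that the right side is at most $\eta/(2\ell)$. Integrating (10) gives
$$\int_{s_1}^{s_2}\!\int_\tau^\infty\rho(u)\,dt\,ds=\int_{s_1}^{s_2}\big(a(s,\tau)-z_-\big)ds+\int_\tau^\infty\big(b(s_1,t)-b(s_2,t)\big)dt\le3\eta.$$

This half-strip contains the unit disc about $(s_0,t)$ for every $t\ge T+N+1$. So, for $\eta$ small, $u(s_0,\cdot)$ maps this ray into any prescribed neighbourhood of a single critical point. By (2), that point is $m_-$. ∎

### 5.4. Proof of (d)

By (a) and Lemma 6, any sequence in $\mathcal M$ has a subsequence converging in $C^\infty_{\rm loc}$ and uniformly on each vertical strip of finite width. The limit $u$ solves (1), has $E(u)\le E_0$, and obeys the same uniform bounds.

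Apply the same reasoning to translates $u(\cdot+s_j,\cdot)$ with $|s_j|\to\infty$. Their limits have zero energy, so they are solitons. Thus the uniform distance from $u(s,\cdot)$ to $\Gamma$ tends to zero as $|s|\to\infty$. Since $\Gamma$ is finite and $s\mapsto u(s,\cdot)$ is Lipschitz, $u$ satisfies (2). So $\mathcal M$ is compact.

Now let $u_j\in\mathcal M(\gamma_-;\gamma_+)$. If $\gamma_-=\gamma_+$, then $E(u_j)=0$ and there is nothing to prove. Otherwise, let $3d$ be the least uniform distance between distinct solitons. Start with $\gamma^0=\gamma_-$ and $\sigma_j=+\infty$.

Given $\gamma^{l-1}\ne\gamma_+$, let $s_j^l$ be the largest $s<\sigma_j$ at which $u_j(s,\cdot)$ has distance $d$ from $\gamma^{l-1}$. Inductively, the slices between $s_j^l$ and $\sigma_j$ are within $d$ of $\gamma^{l-1}$, and $\sigma_j-s_j^l\to\infty$.

Let $u^l\in\mathcal M$ be a subsequential limit of $u_j(\cdot+s_j^l,\cdot)$. Its slices with $s\ge0$ are within $d$ of $\gamma^{l-1}$, so $u^l\in\mathcal M(\gamma^{l-1};\gamma^l)$ for some $\gamma^l$. Its slice at $s=0$ is not a soliton, so $E(u^l)>0$ and $\mathcal A(\gamma^l)>\mathcal A(\gamma^{l-1})$.

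If $\gamma^l\ne\gamma_+$, choose $s_*$ such that $u^l(s,\cdot)$ is within $d/2$ of $\gamma^l$ for all $s\le s_*$. Continue with $\sigma_j=s_j^l+s_*$. Uniform convergence on strips gives the inductive conditions. The action increases strictly and $\Gamma$ is finite, so the process stops, necessarily at $\gamma_+$.

This completes the proof of Theorem 1. ∎

## 6. Why $\nu$ must be small

This section is not used in the proof above.

**Proposition 7.** For every $\nu\in(0,1)$ there are data satisfying (P1)–(P3), (H1) and (H2) of [H] for which a sequence of solitons converges locally uniformly to the constant $m_+$. In particular, $\Gamma$ is infinite and $\mathcal M$ is not compact.

*Proof.* Take $\theta_+=\pi/2$ and $\theta_-$ so close to $\pi$ that $\int\sin\theta>0$. Then $z_-<z_+$. Choose $z_*$ with $z_0$ inside the triangle $z_-z_+z_*$. Put
$$P(z)=(z-z_-)(z-z_+)(z-z_*),\qquad M=\{y^2=P(z)\}\subset\mathbb C^2,\qquad f=z.$$
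Let $\rho:\mathbb C\to[0,\infty)$ be bounded and equal to $|P|$ times a smooth positive function. The metric $|dz|^2/\rho$ lifts to a smooth Kähler metric on $M$ with $|\nabla\operatorname{Re}f|^2=\rho\circ f$. The soliton equation projects to $\dot z=-e^{i\theta}\rho(z)$.

For $x\in I=(z_-,z_+)$, let $z_x$ be the solution with $z_x(-T)=x$, and put $G(x)=\operatorname{Im}z_x(T)$. Every soliton lies over some $z_x$ with $G(x)=0$. It is nondegenerate if $G'(x)\ne0$, since this is transversality of the stable and unstable curves. By (9), which holds for every $\nu$, each $z_x$ is injective, and each zero of $G$ close to $z_+$ gives a soliton. So it suffices to arrange that all zeros of $G$ are simple and that they accumulate at $z_+$.

First take $\rho=\kappa|z-z_+|$ near $z_+$. Writing $z_x=z_+-re^{i\alpha}$, we get
$$\dot\alpha=\kappa\sin(\theta-\alpha),\qquad\alpha(-T)=0.$$
For small $\kappa$, $\alpha(T)=\kappa\int\sin\theta+O(\kappa^2)>0$. The angle $\alpha$ always stays in $[\theta_--\pi,\theta_+]$, an interval of length less than $\pi$. So for large $\kappa$ it approaches $\theta_--\pi$ during $[\nu,1/\nu]$ and remains negative afterwards. Choose $\kappa$ with $\alpha(T)=0$. Then $G\equiv0$ near $z_+$.

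Now replace $\rho$ by $e^g\rho$, where $g$ lies in the Fréchet space of $C_b^\infty$ functions vanishing to infinite order at $z_+$. The first variation of $G$ is
$$\delta G(x)=\int_{-T}^T\delta g(z_x)\,\Lambda_t(\dot z_x)\,dt,$$
where $\Lambda_t\ne0$ is the differential at $z_x(t)$ of the imaginary part of the flow from time $t$ to time $T$. Since $\frac d{dt}\Lambda_t(\dot z_x)=\theta'\,\Lambda_t(i\dot z_x)$, the function $\Lambda_t(\dot z_x)$ is not identically zero. So a small bump $\delta g$ on the trajectory changes $G(x)$ to first order.

Consequently, each of the following conditions on $g$ is open and dense.

- All zeros of $G$ in a given compact subset of $I$ are simple. Density follows from Sard's theorem, applied to a finite-dimensional family of bumps.
- $G$ takes both signs on $I\cap(z_+-1/j,z_+)$, for a given $j$. Indeed, the $g$ vanishing near $z_+$ are dense and have $G\equiv0$ near $z_+$. Two bumps on disjoint trajectories there produce both signs.

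Baire's theorem gives a $g$ for which the zeros of $G$ are simple and accumulate at $z_+$.

Finally, modify $\rho$ outside a disc containing the critical values and all the arcs $z_x([-T,T])$. Make it equal to a constant $\rho_\infty$ at infinity, with $\int_{\mathbb C}(\rho^{-1}-\rho_\infty^{-1})=0$. The solitons are unchanged, and $\omega$ now has a primitive that is standard at infinity, as (P3) requires. ∎
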